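\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\vk{{\bf k}}
\def\vx{{\bf x}}
\def\vy{{\bf y}}
\def\Tr{\mathop{\rm Tr}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{titlepage}
\begin{center}
\vspace*{3cm}
{\bf LIMITS ON PARTICLE CORRELATIONS\\
FROM AN EVOLVING INHOMOGENEOUS SOURCE}

\vspace{3cm}
{\bf Abstract}
\end{center}

\noindent
Boson production by a finite source, in which the mass depends on both
position and time, is treated without expansion in the mass shift or in
gradients. Upper limits are derived for multiplicities and for the integrated
back-to-back particle-antiparticle correlations. For monotonic freeze-out along
spacelike surfaces their coefficients contain only the masses and the size of
the source, and the limits on the quasiparticle and ground state contributions
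are both sharp. For evolution analytic in time an exponential suppression is
proved, timelike freeze-out surfaces included.

\vspace{2cm}\noindent
Classification codes: 25.75.Gz, 13.85.Hd
\end{titlepage}

\section{Introduction}

In this paper we ask how strong the correlations caused by the evolution of a
particle source can be. When quasiparticles of a medium turn into free
particles, their creation and annihilation operators mix~\cite{AW,AC}. Besides
the correlations of identical particles (HBT effect) one then finds
back-to-back particle-antiparticle correlations (PAC).

Andreev~\cite{A} expressed both effects through an evolution parameter $r$,
whose largest value $\frac12\ln(E_f/E_{in})$ belongs to a sudden transition.
The mass was taken to be uniform in space, the size entered through a
form-factor, and the emission by currents was referred to one intermediate
time. Asakawa, Cs\"org\H{o} and Gyulassy~\cite{ACG} described inhomogeneous
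sources as sets of independent cells, and this remains the basis of the
applications~\cite{P,Z}. Knoll~\cite{K} showed that a smooth transition in a
homogeneous medium suppresses PAC exponentially. Rigorous bounds on Bogolubov
coefficients, in particular $r\le\frac12\int|\dot E/E|\,dt$, were given by
Visser and Boonserm for a single oscillator~\cite{V}. A plane superluminal
front can be treated by a Lorentz transformation~\cite{K,ABS}.

These results rest on a separation into independent modes or cells. In a finite
source all the modes are coupled, and a wave may be reflected, trapped or
amplified repeatedly. Below we keep this coupling exactly. We obtain an
inequality between the integrated PAC and HBT effects for a general source,
Eq.~\ref{eq:21}. For monotonic spacelike freeze-out it takes the form of
Eq.~\ref{eq:26}, which is our main result. The sudden homogeneous expressions
turn out to be the exact upper limits over all shapes and histories of this
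class, whereas the cell formula with flow can exceed the allowed yield. Finally
we prove exponential suppression for inhomogeneous sources, with an explicit
prefactor, Eq.~\ref{eq:35}.

As in ref.~\cite{A}, the medium acts through a given real mass and through
chaotic currents. Absorption and final state interactions are not included. We
speak of pions, but the mass is arbitrary.

\section{Neutral pion production in an inhomogeneous source}

The Hamiltonian density is
\be
H=\tfrac12\left[\pi^2+(\nabla\varphi)^2+\mu(\vx,t)\varphi^2\right]-j\varphi .
\label{eq:1}
\ee
The squared mass $\mu$ is bounded and piecewise smooth, with
$\mu\ge m_-^2>0$. It is static for $t<0$ and equals the vacuum value $m^2$ for
$t>t_f$. We put $E=(-\nabla^2+m^2)^{1/2}$. The symbol $\|\cdot\|$ denotes the
operator norm (for a potential, its largest modulus), and $\|\cdot\|_2$ is the
$L^2$ norm of a function or of a kernel.

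We follow the evolution along surfaces $t=T_s(\vx)$, $0\le s\le1$, with
\be
T_0=0,\qquad T_1=t_f,\qquad \partial_sT_s\ge0,\qquad |\nabla T_s|\le1 .
\label{eq:2}
\ee
They will be called spacelike, though lightlike parts are allowed. The planes
$t=\mathrm{const}$ are the simplest choice. Let
\be
\mu_s(\vx)=\mu(\vx,T_s(\vx)),\qquad w=\partial_s\mu_s=w_+-w_-,\qquad
\Omega_s=(-\nabla^2+\mu_s)^{1/2},
\label{eq:3}
\ee
where $w_\pm\ge0$ are the positive and negative parts of $w$. A jump of the
mass across a spacelike surface is described by holding the surface fixed over
an interval of $s$, during which $\mu_s$ passes from its earlier to its later
value. We assume $\int ds\,(\|w\|+\|w\|_2)<\infty$.

To define the quasiparticles on the surface $s$, take a solution of the field
equation with $j=0$ and continue it beyond this surface with the static
squared mass $\mu_s(\vx)$. From the continued solution at $t=t_f$ form
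\be
X_s=(q,p)=(\Omega_s^{1/2}\varphi,\ \Omega_s^{-1/2}\dot\varphi),\qquad
z=(q+ip)/\sqrt2 .
\label{eq:4}
\ee
On quantization $z$ becomes the annihilation operator. The Wronskian is
conserved, so the map $S$ from $X_s$ to $X_{s'}$ is canonical: $S^TJS=J$, where
$J$ is multiplication of $z$ by $i$. In complex form $Sz=uz+v\bar z$.

We use the standard polar decomposition of such a map~\cite{Br}. It is the flow
$\dot z=Q\bar z$ over unit time, with $Q^T=Q$, followed by a unitary
transformation of $z$. The singular values $r_1\ge r_2\ge\dots$ of $Q$ are the
evolution parameters. The singular values of $S$, $u$ and $v$ are
$e^{\pm r_i}$, $\cosh r_i$ and $\sinh r_i$. Unless stated otherwise, $S$ refers
to the whole evolution.

The initial state is the ground state of the medium with any chaotic (Gaussian,
random phase) population of quasiparticles, for example a locally thermal one
with flow. Such a state is the ground state displaced by a random amplitude.
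The current is a sum of independent chaotic bursts, each adding an amplitude
$z_\alpha$ on one of the surfaces. All these amplitudes are Gaussian, with
$\langle z_\alpha\rangle=0$ and $\langle z_\alpha z_\alpha^T\rangle=0$. The last
condition is part of the model. It excludes the PAC which currents produce even
in the vacuum~\cite{APW}, and which are dropped in ref.~\cite{A} as well. The
kernels $\langle z_\alpha z_\alpha^\dagger\rangle$ and the number of bursts are
arbitrary. The mean total number $\nu$ of initial and added quasiparticles is
finite.

The final annihilation operator is then
\be
a=u\,a_0+v\,a_0^\dagger+d,\qquad d=\sum_\alpha S_\alpha z_\alpha ,
\label{eq:5}
\ee
where $a_0$ annihilates the ground state, $S_\alpha$ is the evolution after the
burst $\alpha$, and the initial population is counted as a burst at $s=0$. The
correlators $N(\vk_1,\vk_2)=\langle a^\dagger(\vk_2)a(\vk_1)\rangle$ and
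$M(\vk_1,\vk_2)=\langle a(\vk_1)a(\vk_2)\rangle$ have a ground state part and a
quasiparticle part,
\be
N=N_0+N_1=vv^\dagger+\langle dd^\dagger\rangle,\qquad
M=M_0+M_1=uv^T+\langle dd^T\rangle .
\label{eq:6}
\ee
The single-particle distribution is $n(\vk)=N(\vk,\vk)$, and Wick's theorem
gives the correlation function
\be
C=1+C_{HBT}+C_{PAC}
=1+\frac{|N(\vk_1,\vk_2)|^2}{n(\vk_1)n(\vk_2)}
+\frac{|M(\vk_1,\vk_2)|^2}{n(\vk_1)n(\vk_2)} .
\label{eq:7}
\ee

A small evolution parameter does not imply a low PAC peak. In a homogeneous
medium with a highly populated mode $\vk$ and an empty mode $-\vk$, one has
$C_{PAC}(\vk,-\vk)\to1$ for every $r\ne0$. We therefore consider the excess
numbers of pairs in the two peaks,
\be
\begin{split}
W_{HBT}&=\int d^3k_1d^3k_2\,n(\vk_1)n(\vk_2)\,C_{HBT}=\|N\|_2^2,\\
W_{PAC}&=\int d^3k_1d^3k_2\,n(\vk_1)n(\vk_2)\,C_{PAC}=\|M\|_2^2 .
\end{split}
\label{eq:8}
\ee
For the ground state part the polar decomposition gives
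\be
\Tr N_0=\sum_i\sinh^2r_i,\qquad \|M_0\|_2^2=\tfrac14\sum_i\sinh^22r_i .
\label{eq:9}
\ee

\section{Evolution parameters}

We shall bound the $r_i$ by the work which the medium can do on the field. For
$j=0$ the energy density obeys
$\partial_tH-\nabla\cdot(\dot\varphi\nabla\varphi)=\frac12\dot\mu\varphi^2$.
The energy on the surface $s$ is
$\int d^3x\,(H+\dot\varphi\nabla\varphi\cdot\nabla T_s)$. In terms of
$\chi(\vx)=\varphi(\vx,T_s(\vx))$, twice this energy is
\be
{\cal E}_s=\int d^3x\left[(1-|\nabla T_s|^2)\dot\varphi^2+(\nabla\chi)^2
+\mu_s\chi^2\right]\ \ge\ \|\Omega_s\chi\|_2^2 .
\label{eq:10}
\ee
The inequality is the reason for requiring $|\nabla T_s|\le1$. Integrating the
energy balance between two surfaces, and also between the surface $s$ and
$t=t_f$ for the continued solution, we find
\be
\frac{d{\cal E}_s}{ds}=\int d^3x\,w\chi^2,\qquad
{\cal E}_s=\|\Omega_s^{1/2}X_s\|_2^2 .
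\label{eq:11}
\ee
Let $\lambda_1^\pm\ge\lambda_2^\pm\ge\dots$ be the eigenvalues of
$\Omega_s^{-1}w_\pm\Omega_s^{-1}$, that is, the min-max values of the ratio
$\int w_\pm\chi^2/\|\Omega_s\chi\|_2^2$. Define
\be
\hat r_i=\frac14\int_0^1 ds\,(\lambda_i^++\lambda_i^-) .
\label{eq:12}
\ee

Take $n$ independent real solutions of finite energy, and let $\Gamma_s$ be
their Gram determinant in the scalar product ${\cal E}_s$. By Eq.~\ref{eq:11},
$d\ln\Gamma_s/ds=\sum_l\int w\chi_l^2$, where $l$ labels an
${\cal E}_s$-orthonormal basis of their span. By Eq.~\ref{eq:10} the operator
$P=\sum_l|\Omega_s\chi_l\rangle\langle\Omega_s\chi_l|$ satisfies $0\le P\le1$
and $\Tr P\le n$. Hence
$\sum_l\int w_\pm\chi_l^2=\Tr(P\,\Omega_s^{-1}w_\pm\Omega_s^{-1})
\le\sum_{i\le n}\lambda_i^\pm$, and
\be
-\sum_{i\le n}\lambda_i^-\ \le\ \frac{d\ln\Gamma_s}{ds}\ \le\
\sum_{i\le n}\lambda_i^+ .
\label{eq:13}
\ee
Write $|A|_n$ for the product of the $n$ largest singular values of $A$. It is
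the supremum of $|\det\langle f_l,Ag_{l'}\rangle|$ over orthonormal systems
$f,g$ of $n$ vectors. Put $S_\pm=\Omega_1^{\pm1/2}S\,\Omega_0^{\mp1/2}$. The
operator $S_+$ is the evolution in the energy norm, so $|S_+|_n^2$ and
$|S_+^{-1}|_n^2$ are the suprema of $\Gamma_1/\Gamma_0$ and
$\Gamma_0/\Gamma_1$. The canonical condition gives
$S_-=J^{-1}(S_+^{-1})^TJ$, and so $|S_-|_n=|S_+^{-1}|_n$. Thus
Eq.~\ref{eq:13} implies
$\ln|S_\pm|_n\le\frac12\int ds\sum_{i\le n}\lambda_i^\pm$.

It remains to pass from $S_\pm$ to $S$. We use interpolation of determinants, a
familiar device in operator inequalities~\cite{Bh}. For orthonormal systems
with bounded spectral support in $\Omega_1$ and $\Omega_0$ respectively, the
function
$\det\langle f_l,\Omega_1^{\zeta}S\,\Omega_0^{-\zeta}g_{l'}\rangle$
(taken in the complexified space) is analytic and bounded for
$|{\rm Re}\,\zeta|\le\frac12$. Imaginary powers of $\Omega$ are unitary, so on
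the two edges its modulus is at most $|S_\pm|_n$. The three lines theorem at
$\zeta=0$ and the density of such systems give
\be
|S|_n^2\le|S_+|_n\,|S_-|_n .
\label{eq:14}
\ee
Since $\ln|S|_n=r_1+\dots+r_n$, we arrive at
\be
r_1+\dots+r_n\ \le\ \hat r_1+\dots+\hat r_n\qquad\mbox{for every }n .
\label{eq:15}
\ee
The case $n=1$ shows that $S$ is bounded. We shall see that $\hat r_i\to0$,
which justifies treating the $r_i$ as a discrete sequence.

The same proof applies to any subinterval of $s$. Also, by the theorem on weak
majorization (ref.~\cite{Bh}, Ch.~II), Eq.~\ref{eq:15} implies
$\sum F(r_i)\le\sum F(\hat r_i)$ for every increasing convex $F$ with $F(0)=0$.
This covers both sums in Eq.~\ref{eq:9}.

\section{Multiplicities and strength of the correlations}

Let us follow the quasiparticle parts $N_1,M_1$ through the evolution. Unitary
transformations leave their norms unchanged. Under the flow $\dot z=Q\bar z$
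one has $\dot N_1=Q\bar M_1+M_1\bar Q$ and $\dot M_1=Q\bar N_1+N_1Q$.
Using $\bar N_1=N_1^T$ and the symmetry of $Q$ and $M_1$, we get
\be
\frac{d}{dt}\|N_1\|_2^2=\frac{d}{dt}\|M_1\|_2^2
=4\,{\rm Re}\Tr(N_1Q\bar M_1)\le4\|Q\|\,\|N_1\|_2\|M_1\|_2 .
\label{eq:16}
\ee
So $\|N_1\|_2=I\cosh\theta$ and $\|M_1\|_2=I\sinh\theta$, with constant $I$ and
$\dot\theta\le2\|Q\|$. The first burst has $\theta=0$. Each later burst leaves
$M_1$ unchanged and adds a positive operator to $N_1$, so it cannot increase
$\theta$. Applying Eq.~\ref{eq:15} with $n=1$ to each interval between bursts
and after the last one, and adding, we obtain $\theta\le2\hat r_1$, or
\be
\|M_1\|_2\le\tanh(2\hat r_1)\,\|N_1\|_2 .
\label{eq:17}
\ee
Now $\|N_1\|_2\le\|N\|_2$, because $N_0$ and $N_1$ are positive. The triangle
inequality then gives
\be
\sqrt{W_{PAC}}\le\tanh(2\hat r_1)\sqrt{W_{HBT}}
+\frac12\Big(\sum_i\sinh^22\hat r_i\Big)^{1/2}.
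\label{eq:18}
\ee
Further, a random phase amplitude in a mode with parameter $r$ has its mean
square multiplied by $\cosh2r$. The mean multiplicity therefore obeys
\be
\Tr N\le\nu\cosh2\hat r_1+\sum_i\sinh^2\hat r_i .
\label{eq:19}
\ee

Consider first a general source. Since $\Omega_s^2\ge-\nabla^2+m_-^2$, we have
$\lambda_1^\pm\le\|w_\pm\|/m_-^2$ and
\[
\sum_i(\lambda_i^\pm)^2\le\int d^3x\,d^3y\,w_\pm(\vx)w_\pm(\vy)
\frac{e^{-2m_-|\vx-\vy|}}{16\pi^2|\vx-\vy|^2}
\le\frac{\|w_\pm\|_2^2}{8\pi m_-} .
\]
Consequently $\hat r_1\le\rho$ and $\sum\hat r_i^2\le\sigma^2$, where
\be
\rho=\int ds\,\frac{\|w_+\|+\|w_-\|}{4m_-^2},\qquad
\sigma=\int ds\,\frac{\|w_+\|_2+\|w_-\|_2}{\sqrt{128\pi m_-}} .
\label{eq:20}
\ee
As $\sinh x/x$ is increasing, Eq.~\ref{eq:18} yields
\be
\sqrt{W_{PAC}}\le\tanh(2\rho)\sqrt{W_{HBT}}+\sigma\,\frac{\sinh2\rho}{2\rho} .
\label{eq:21}
\ee

An example is the selfsimilar expansion
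$\mu=m^2+\Delta(R_0/R)^3e^{-\xi^2/2}$, $\xi=|\vx|/R(t)$, with $R$ growing from
$R_0$. On the planes of constant time
$\dot\mu=\Delta(R_0/R)^3(\dot R/R)(\xi^2-3)e^{-\xi^2/2}$. Using
$\|w_+\|_2+\|w_-\|_2\le\sqrt2\|w\|_2$ and integrating up to $R=\infty$, one
finds
\[
\rho\le\Big(1+\frac23e^{-5/2}\Big)\frac{|\Delta|}{4m_-^2},\qquad
\sigma^2\le\frac{5\sqrt\pi}{192}\,\frac{\Delta^2R_0^3}{m_-}
\]
for any expansion law. Removing the residual shift suddenly at $t_f$
contributes less than the remaining parts of these integrals.

We turn to monotonic spacelike freeze-out, by which we mean
\be
\mu=m^2+\Delta\,g(\vx)h(\vx,t),\qquad \Delta=m_*^2-m^2,\qquad 0\le g,h\le1 ,
\label{eq:22}
\ee
with the following conditions. The profile $g$ vanishes outside a region $D$ of
volume $V$, contained in a ball of radius $R$. The function $h$ vanishes for
$t\ge t_f$, and $h(\vy,t')\le h(\vx,t)$ whenever $t\ge0$ and
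$t'-t\ge|\vy-\vx|$. For smooth $h$ this says $|\nabla h|\le-\dot h$. In
particular $h$ may be a decreasing function, gradual or stepwise, of
$t-T(\vx)$ with $|\nabla T|\le1$. The shift $\Delta$ may have either sign, and
the lifetime is not restricted.

Choose the surfaces $T_c(\vx)=\inf\{t\ge0:h(\vx,t)\le c\}$, with $c$ running
from 1 to 0. The condition on $h$ gives $|T_c(\vx)-T_c(\vy)|\le|\vx-\vy|$. Any
layer skipped by this family has a static mass and does not contribute to
Eq.~\ref{eq:11}. On these surfaces $\mu_c=m^2+\Delta g\min(c,h(\vx,0))$. So $w$
has one sign and $|w|=|\Delta|g_c$, where $g_c=g$ at the points with
$h(\vx,0)>c$ and $g_c=0$ elsewhere.

Put $y=\int_D\chi^2/\|E\chi\|_2^2\le1/m^2$. Then
\be
\frac{\int|w|\chi^2}{\|\Omega_c\chi\|_2^2}\le\frac{|\Delta|\,y}{1+c\Delta y} .
\label{eq:23}
\ee
For $\Delta<0$ this follows from $g_c\le1_D$ and
$\mu_c\ge m^2+c\Delta1_D$, where $1_D$ is the indicator of $D$. For $\Delta>0$
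we use $\mu_c\ge m^2+c\Delta g_c$. This gives the same expression with $y$
replaced by the smaller number $\int g_c\chi^2/\|E\chi\|_2^2$, and the
expression is increasing in $y$. The min-max values of $y$ are the eigenvalues
$b_i$ of $1_DE^{-2}1_D$. Integration over $c$ gives
\be
\hat r_i\le\tfrac14\left|\ln(1+\Delta b_i)\right| .
\label{eq:24}
\ee
The history of the source has dropped out.

The largest eigenvalue $b_1$ grows with $D$. For a ball the maximizing $\chi$
is proportional to $\sin(\kappa|\vx|)/|\vx|$ inside and to $e^{-m|\vx|}/|\vx|$
outside, with $1/b_1=m^2+\kappa^2$ and $\kappa\cot\kappa R=-m$. Thus
$\kappa>\pi/2R$, and
\[
\tanh2\hat r_1\le\frac{|\Delta|}{2/b_1+\Delta}
\le\frac{|\Delta|}{m^2+m_*^2+\pi^2/2R^2} .
\]

For the sums we use the argument of Berezin and of Li and Yau~\cite{BLY}. If
$\psi_i(\vk)$ are the Fourier transforms of the normalized eigenfunctions, then
$b_i=\int d^3k\,|\psi_i|^2E_k^{-2}$, while $\sum_i|\psi_i(\vk)|^2\le V/(2\pi)^3$
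by Bessel's inequality. For a convex $\Phi\ge0$ on $[0,m^{-2}]$, Jensen's
inequality gives
\be
\sum_i\Phi(b_i)\le V\int\frac{d^3k}{(2\pi)^3}\,\Phi(E_k^{-2}) .
\label{eq:25}
\ee
With $x=1+\Delta b$ and $r=\frac14|\ln x|$, the function
$\frac14\sinh^22r=(x+x^{-1}-2)/16$ is convex for all $x>0$. At $b=E_k^{-2}$ it
equals $\Delta^2/(16E_k^2E_{*k}^2)$, where $E_{*k}^2=\vk^2+m_*^2$, and
\[
\int\frac{d^3k}{(2\pi)^3}\,\frac1{E_k^2E_{*k}^2}=\frac1{4\pi(m+m_*)} .
\]
Substitution into Eq.~\ref{eq:18} gives the main result. For every source of
the class of Eq.~\ref{eq:22}, with any initial population and any chaotic
currents,
\be
\boxed{\ \sqrt{W_{PAC}}\le
\frac{|m^2-m_*^2|}{m^2+m_*^2+\pi^2/2R^2}\,\sqrt{W_{HBT}}
+|m-m_*|\sqrt{\frac{V(m+m_*)}{64\pi}}\ }
\label{eq:26}
\ee
The function $\sinh^2r=(x^{1/2}+x^{-1/2}-2)/4$ is convex for $x\le3$. So for
$m_*^2\le3m^2$, which includes every downward shift, Eq.~\ref{eq:19} gives
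\be
\Tr N\le\frac{m^2+m_*^2}{2mm_*}\,\nu+n_0V,\qquad
n_0=\int\frac{d^3k}{(2\pi)^3}\,\frac{(E_k-E_{*k})^2}{4E_kE_{*k}} .
\label{eq:27}
\ee

The two terms in each inequality bound the quasiparticle and ground state
contributions. Let us show that each of these bounds is reached by a large
source. Take a uniform ball whose mass shift is removed at one instant. Up to
free phases,
\[
M_0=\tfrac14\big(E^{1/2}\Omega_0^{-1}E^{1/2}-E^{-1/2}\Omega_0E^{-1/2}\big),
\]
and $N_0+\frac12$ is the same expression with a plus sign. Seen from a point
whose distance to the boundary tends to infinity, the resolvent of
$\Omega_0^2$ converges strongly to that of $-\nabla^2+m_*^2$. So $M_0$ and
$N_0$ converge weakly to their homogeneous values. Norms, and traces of
positive operators, are lower semicontinuous under weak convergence. Hence
every unit cube far inside the ball contributes to $\|M_0\|_2^2$ and $\Tr N_0$
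at least the homogeneous amount, up to $o(1)$. These cubes fill the volume
$V(1-o(1))$, so both volume terms are attained as $R\to\infty$. Likewise
$\|M_0\|=\frac12\sinh2r_1$ shows that $r_1\to\frac12|\ln(m/m_*)|$. Populating
only the mode with parameter $r_1$ gives $\|M_1\|_2=\tanh(2r_1)\|N_1\|_2$ and
$\Tr N_1=\nu\cosh2r_1$. For large $\nu$ this attains the first terms.

Eq.~\ref{eq:27} provides a test of the cell formula of ref.~\cite{ACG}. There
the evolution parameter is evaluated in the rest frame of the flow $U^\mu$. For
a momentum independent shift the ground state yield is then
$n_0\int d\Sigma_\mu U^\mu$, where $\Sigma$ is the freeze-out surface. On a
surface of constant time this is $n_0\int_Dd^3x\,U^0$, which exceeds the exact
limit $n_0V$ by the mean Lorentz factor. The excess is absent if the flow is
normal to the surface, a condition adopted as an approximation in
ref.~\cite{P}.

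The condition on the surfaces cannot be replaced by monotonicity in $t$ alone.
For $g=1_D$ and $h=\theta(T(\vx)-t)$, first order perturbation theory gives
\be
M_0(\vk_1,\vk_2)=-\frac{\Delta}{2\sqrt{E_1E_2}\,(E_1+E_2)}
\int_D\frac{d^3x}{(2\pi)^3}\,e^{i(E_1+E_2)T(\vx)-i(\vk_1+\vk_2)\vx} .
\label{eq:28}
\ee
Project both particles on a normalized packet
$L^{-3/2}f(\vx/L)e^{ipx_3}$, with $f$ real and Gaussian. Let $D$ be the
cylinder $|\vx_\perp|<L$, $0<x_3<\ell L$. Take $T=x_3E_p/p+\vartheta(\vx)$,
with $0\le\vartheta<\pi/E_p$ chosen so that $e^{2i(E_pT-px_3)}=1$. As
$L\to\infty$ the packet moves rigidly over times of order $L$, and the
projection tends to
$-(\ell\Delta/4E_p^2)\int_{|\xi|<1}d^2\xi\,f^2(\xi,0)$. Its modulus is at most
$r_1$ to first order in $\Delta$, and $\ell$ is arbitrary. So for small
$\Delta$ the value $|\Delta|/4m^2$ allowed by Eq.~\ref{eq:24} can be exceeded
by any factor. This subluminal front travels with the pair and keeps amplifying
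it. Gradual fronts of this kind are covered by Eq.~\ref{eq:21}.

\section{Smooth evolution}

The limits above do not show the effect of a long transition time. To find it
we shift the time into the complex plane, as is done in adiabatic
theory~\cite{JP}. In this section there are no currents, the initial population
is arbitrary, and no condition is put on the speed of the fronts.

Let $\mu$ be bounded and analytic in $t$ in a strip somewhat wider than
$|{\rm Im}\,t|\le\tau$, with ${\rm Re}\,\mu\ge m_-^2$ for
$|{\rm Im}\,t|\le\tau$. Let it approach $\mu_0(\vx)$ and $m^2$ exponentially
and uniformly as ${\rm Re}\,t\to-\infty$ and $+\infty$. Define the following
integrals along the line ${\rm Im}\,t=\tau$:
\be
\rho_\tau=\int\frac{\|\dot\mu\|\,dt}{4m_-^2},\qquad
\sigma_\tau=\int\frac{\|\dot\mu\|_2\,dt}{\sqrt{128\pi m_-}},\qquad
\Lambda=\rho_\tau+\int\frac{\|{\rm Im}\,\mu\|\,dt}{2m_-} .
\label{eq:29}
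\ee

For complex $\mu$, powers of $\Omega^2=-\nabla^2+\mu$ are expressed through
$G=(\Omega^2+\eta)^{-1}$. For $0<\alpha<1$,
\be
\Omega^{-2\alpha}=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\! d\eta\,
\eta^{-\alpha}G,\qquad
\delta\,\Omega^{2\alpha}=\frac{\sin\pi\alpha}{\pi}\int_0^\infty\! d\eta\,
\eta^{\alpha}\,G\,\delta\mu\,G .
\label{eq:30}
\ee
By the Feynman-Kac formula, $|G(\vx,\vy)|$ does not exceed the kernel of
$(-\nabla^2+m_-^2+\eta)^{-1}$. It follows that $\Omega$ differs from the
selfadjoint operator built with ${\rm Re}\,\mu$ by at most
$\|{\rm Im}\,\mu\|/2m_-$ in norm. It also follows that
$Y=(\partial_t\Omega^{1/2})\Omega^{-1/2}$ obeys
$\|Y\|\le\|\dot\mu\|/4m_-^2$.

The variables $q=\Omega^{1/2}\varphi$, $p=\Omega^{-1/2}\dot\varphi$ satisfy
$\dot q=\Omega p+Yq$ and $\dot p=-\Omega q-Y^Tp$. For
$z_\pm=(q\pm ip)/\sqrt2$ this reads
\be
\dot z_\pm=\left[\mp i\Omega+\tfrac12(Y-Y^T)\right]z_\pm+Kz_\mp,\qquad
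K=\tfrac12(Y+Y^T)=\tfrac12\Omega^{-1/2}\dot\Omega\,\Omega^{-1/2}.
\label{eq:31}
\ee
By Eq.~\ref{eq:30}, $|K(\vx,\vy)|$ is at most the same kernel computed with the
constant mass $m_-$ and with $|\dot\mu|$ in place of $\dot\mu$. Let $\phi$ be
the unitary Fourier transform of $|\dot\mu|$, and $\omega^2=\vk^2+m_-^2$. Then
\be
\|K\|_2^2\le\int\frac{d^3k\,d^3k'}{(2\pi)^3}\,
\frac{|\phi(\vk-\vk')|^2}{4\omega\omega'(\omega+\omega')^2}
\le\frac{\|\dot\mu\|_2^2}{128\pi m_-} ,
\label{eq:32}
\ee
where we used
$[4\omega\omega'(\omega+\omega')^2]^{-1}\le(\omega^{-4}+\omega'^{-4})/32$.

Let $u(\zeta),v(\zeta)$ be the Bogolubov operators for the history
$\mu(\vx,t+\zeta)$, with the free phases removed at $t=\pm\infty$. Their Dyson
series involve only bounded, integrable perturbations, so they are analytic in
$\zeta$. For real $\zeta$ the history is merely translated, and therefore
\be
u(\zeta)=e^{-iE\zeta}u\,e^{i\Omega_0\zeta},\qquad
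v(\zeta)=e^{-iE\zeta}v\,e^{-i\Omega_0\zeta}.
\label{eq:33}
\ee
Between states of bounded energy these identities continue to $\zeta=i\tau$.

The logarithm of the norm of a solution of Eq.~\ref{eq:31} grows at a rate not
exceeding $\|{\rm Im}\,\mu\|/2m_-+\|Y\|$. The same holds with $K$ omitted. Thus
$\|u(i\tau)\|\le e^\Lambda$. By Duhamel's formula, $v(i\tau)$ is the time
integral of $K$, preceded by the full evolution and followed by the evolution
without $K$. Hence $\|v(i\tau)\|\le\rho_\tau e^\Lambda$ and
$\|v(i\tau)\|_2\le\sigma_\tau e^\Lambda$. Since
$u(i\tau)v(i\tau)^T=e^{\tau E}M_0e^{\tau E}$, we obtain
\be
\int d^3k_1d^3k_2\,e^{2\tau(E_1+E_2)}|M_0|^2\le\sigma_\tau^2e^{4\Lambda},
\qquad \sinh r_1\le\rho_\tau e^{\Lambda-\tau(m+m_-)} .
\label{eq:34}
\ee
The first inequality excludes a power tail in the energy of the ground state
pairs. Without currents, Eq.~\ref{eq:16} gives Eq.~\ref{eq:17} with $r_1$ in
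place of $\hat r_1$. As $\tanh2r_1\le2\sinh r_1$, the result is
\be
\sqrt{W_{PAC}}\le2\rho_\tau\,e^{\Lambda-\tau(m+m_-)}\sqrt{W_{HBT}}
+\sigma_\tau\,e^{2\Lambda-2\tau m} .
\label{eq:35}
\ee

As an example take $\mu=m^2+\Delta g(\vx)/[1+e^{(t-T(\vx))/\delta}]$, with $g$
as before and any $T(\vx)$ whose values lie in an interval of length $\Theta$.
We may put $\tau=\pi\delta/2$ and $m_-=\min(m,m_*)$. On the line
${\rm Im}\,t=\tau$ one has
$|{\rm Im}\,\mu|=\delta|\dot\mu|=|\Delta|g/\{2\cosh[({\rm Re}\,t-T)/\delta]\}$.
With $B=|\Delta|(\pi+\Theta/\delta)/2$ this gives
\[
\rho_\tau\le\frac{B}{4m_-^2},\qquad
\sigma_\tau^2\le\frac{VB^2}{128\pi m_-},\qquad
\Lambda\le\frac{B\,(1+2m_-\delta)}{4m_-^2} .
\]
Take $m=1020$~MeV (the $\phi$ meson mass used in refs.~\cite{ACG,P}),
$m_*=1000$~MeV, $V=1000$~fm$^3$, $\delta=1$~fm and $\Theta=5$~fm. Then
$\Lambda<0.46$ and
\[
\sqrt{W_{PAC}}<2\cdot10^{-8}\sqrt{W_{HBT}}+7\cdot10^{-7},
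\]
whatever the shape of the source and the flow. The corresponding numbers in
Eq.~\ref{eq:26}, which admits a sudden decay, are about $0.02$ and $0.7$.

\section{Charged pion production}

A complex field consists of two real fields with the same evolution $S$. For
the particle and antiparticle operators $a,b$, Eq.~\ref{eq:5} becomes
\be
a=u\,a_0+v\,b_0^\dagger+d,\qquad b=u\,b_0+v\,a_0^\dagger+\tilde d .
\label{eq:36}
\ee
We take the chaotic amplitudes of the two charges to be independent. Their
populations may differ. Like-sign pairs then show only the HBT effect, with
integrals $W_{++}$ and $W_{--}$, and unlike-sign pairs show only PAC, with
$W_{+-}=\|\langle ab\rangle\|_2^2$.

The ground state part of $\langle ab\rangle$ is again $uv^T$. For the
quasiparticle part we apply Eq.~\ref{eq:16} to the two-component amplitude
$(d,\tilde d)$. The operator $Q$ becomes off-diagonal in the charge and keeps
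its norm. The matrix $N_1$ is diagonal in the charge, while $M_1$ has two
off-diagonal blocks of equal norm. So Eqs.~\ref{eq:18}, \ref{eq:21},
\ref{eq:26} and \ref{eq:35} hold with
\be
W_{PAC}\to W_{+-},\qquad W_{HBT}\to\tfrac12(W_{++}+W_{--}) .
\label{eq:37}
\ee
For charged pions the two integrals are thus measured in separate samples of
pairs, even when the peaks overlap in momentum.

\section{Conclusions}

The integrated particle-antiparticle correlation is limited by the integrated
HBT effect and by a ground state term. This holds with all the modes of an
inhomogeneous source coupled, to all orders in the mass shift. For monotonic
spacelike freeze-out, no shape or history gives a larger quasiparticle
coefficient, or a larger ground state term per unit volume, than the sudden
decay of a large uniform source. A measured PAC signal of this origin then sets
a lower limit on the mass shift through Eq.~\ref{eq:26}, with no model of the
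flow or of the emission time. The term $\pi^2/2R^2$ shows that the
quasiparticle contribution is further reduced in sources smaller than the
Compton wavelength.

For analytic histories the exponential suppression found in ref.~\cite{K}
survives finite size, reflections and curved or timelike freeze-out surfaces.
Inhomogeneity affects only the explicit constants in Eq.~\ref{eq:35}.

We have not shown that the constants in Eqs.~\ref{eq:21} and \ref{eq:35} are
the best possible. Absorption and momentum dependent self-energies remain
outside the present treatment.

\end{document}
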